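\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\HOD}{{\rm HOD}}
\newcommand{\NR}{{\rm NR}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\Hull}{{\rm Hull}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\ttop}{{\rm top}}
\newcommand{\of}{\subseteq}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\df}{\it}

\title[Not large in the ground model]{Large cardinals need not be large in the ground model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that set forcing can create a supercompact cardinal in a universe with no measurable cardinals at all. This answers a question of Cheng, Friedman and Hamkins, from the optimal hypothesis of one supercompact cardinal. Over the same ground model one can force every local large cardinal property that had an instance in the original universe, including the existence of Woodin, huge or rank-into-rank cardinals.
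\end{abstract}

\maketitle

\section{Introduction}

Forcing destroys large cardinals easily, but it seldom creates them. Small forcing creates no measurable cardinals \cite{LS}, and neither does forcing with the approximation and cover properties, above the point where these properties hold \cite{Ham}. The classical exception is due to Kunen \cite{Kun}, who made a cardinal measurable that was not even weakly compact. Cheng, Friedman and Hamkins \cite{CFH} used his method to obtain a supercompact cardinal $\kappa$ that is not weakly compact in \HOD. This hides a single cardinal, however. The smaller model in Kunen's construction has the same $V_\kappa$ as the larger one, and so it keeps all the measurable cardinals below $\kappa$. The three authors asked whether these can be hidden too.

\begin{question}[{\cite[Question 14]{CFH}}]\label{Q.Main}
Is it possible for a universe without measurable cardinals to have a forcing extension with a supercompact cardinal?
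\end{question}

They raised the same question for the other large cardinal notions, and reported a sketch of a positive answer for strong cardinals. For supercompact cardinals there was reason to expect a negative answer, since by a theorem of Woodin a supercompact cardinal implies that \HOD\ has a measurable cardinal (see \cite[Conjecture 13]{CFH} and \cite[\S3]{Woo}). Later work on this circle of problems has concentrated on \HOD\ \cite{Gol,GOP,JKP}, and we know of no earlier answer to Question~\ref{Q.Main}. We shall show that the answer is positive, both for supercompactness and for all the local large cardinal notions, meaning those whose existence is a $\Sigma_2$ assertion.

\begin{theorem}\label{T.Main}
Suppose that $\kappa$ is supercompact and that there are no measurable cardinals above $\kappa$. Then there is a set-forcing extension $N$ with the following properties.
\begin{enumerate}
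 \item There are no measurable cardinals in $N$.
 \item The cardinal $\kappa$ is supercompact in a set-forcing extension of $N$.
 \item Every $\Sigma_2$ sentence true in $V$ holds in some set-forcing extension of $N$.
\end{enumerate}
\end{theorem}

The assumption about measurable cardinals above $\kappa$ costs nothing in consistency strength, since one can cut the universe off at the next inaccessible cardinal, if there is one. The conclusion cannot be strengthened from supercompact to extendible, as we explain in Section~\ref{S.Limits}.

The proof has two parts. In Section~\ref{S.Local} we make a prescribed set generic over a small copy of the universe, by a forcing that also adds a generic filter killing the measurable cardinals of that copy. This gives statement (3). The purpose is that of Woodin's extender algebra \cite[\S7]{Steel}, but no iterability is assumed. We use instead a variant of his stationary tower, and the central argument adapts his antichain-catching proof \cite[\S2.5]{Lar}, which goes back to \cite{FMS}. Such a forcing controls only an initial segment of the universe, whereas supercompactness is a global property. In Section~\ref{S.SC} we therefore assemble many of these forcings along a Radin sequence. The framework is Radin's \cite{Rad,Git}, with guiding generics as in \cite{FW,Cum92}. What is new is that the interleaved forcings are not assumed to have any closure, and that they add the very measures governing the lower parts of the forcing. The killing forcing and the composite embedding used with it come from Magidor's method for making the least measurable cardinal strongly compact (see \cite{AC} and \cite[\S22]{Cum}). Standard facts are collected in the Appendix.

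\section{Local large cardinals over a model without measurable cardinals}\label{S.Local}

We treat the local notions first, since they show the main device on its own. For measurable $\mu$, let $\NR(\mu)$ be the usual forcing to add by initial segments a nonreflecting stationary subset of $\mu$, consisting of ordinals of cofinality $\omega$. For a set $I$ of ordinals, let $\HH_I$ be the Easton-support product of the posets $\NR(\mu)$ for measurable $\mu\in I$, with conditions regarded as partial functions. Thus $\HH_\kappa$ acts at every measurable cardinal below $\kappa$. We use the closure and chain conditions listed in Lemma~\ref{L.Basic} freely.

\begin{theorem}\label{T.Local}
Suppose that $\kappa$ is supercompact and $H\of\HH_\kappa$ is $V$-generic. Then $V[H]$ has no measurable cardinals below $\kappa$, and every $\Sigma_2$ sentence true in $V$ holds in a set-forcing extension of $V[H]$.
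\end{theorem}

The plan is to find an elementary submodel whose collapse has a generic extension, lying inside $V$, that contains both a given $V_\theta$ and a generic filter for the killing forcing. Since it lies inside $V$, this extension computes $V_\theta$ correctly.

Call an inaccessible cardinal $\delta$ {\df suitable} if it is not measurable and, for every $A\of V_\delta$, there are arbitrarily large $\gamma<\delta$ for which we can find $\gamma'\in(\gamma,\delta)$ with $(V_{\gamma'},\in,A\cap V_{\gamma'})\prec(V_\delta,\in,A)$ and an elementary embedding
$$e:V_{\gamma+\omega\cdot2}\to V_{\gamma'+\omega\cdot2}$$
with critical point $\gamma$, such that $e(\gamma)=\gamma'$ and $e(A\cap V_\gamma)=A\cap V_{\gamma'}$. Here $\gamma$ and $\gamma'$ are necessarily measurable. Taking $A$ to be a club shows that suitable cardinals are Mahlo. Every supercompact cardinal is a limit of suitable cardinals (Lemma~\ref{L.Suitable}).

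Fix ordinals $\epsilon<\beta_0<\delta\leq\Omega$ with $\delta$ suitable. Write $\HH$ for $\HH_{(\epsilon,\Omega)}$ and $\HH\res\beta$ for $\HH_{(\epsilon,\beta)}$. A {\df level} is a limit ordinal $\beta\in[\beta_0,\delta)$ such that the measurable cardinals $\leq\beta$ are bounded below $\beta$, and we assume that $\beta_0$ is a level. Every ordinal $\xi+\omega$ in this interval is a level. If $\beta$ is a level, then $\HH\res\beta=\HH\cap V_\beta$, and all subsets of this poset belong to $V_\beta$.

A {\df marked set} of level $\beta$ is a triple $z=(Z,R,h)$, where $Z\of V_\beta$, $R\of Z\cap V_{\beta_0}$, and $h$ is a filter on $Z\cap\HH\res\beta$ meeting every dense subset of $\HH\res\beta$ that belongs to $Z$. Its restriction to a lower level $\beta'$ is $(Z\cap V_{\beta'},R,h\cap V_{\beta'})$. A set $a$ of marked sets of level $\beta$ is {\df stationary} if for every countable family of finitary functions on $V_\beta$ there is $(Z,R,h)\in a$ with $Z$ closed under them. In this case we write $\beta_a=\beta$. The {\df marked tower} $\TT$ consists of all such stationary sets, with $a'\leq a$ if $\beta_{a'}\geq\beta_a$ and every element of $a'$ restricts to an element of $a$. It is a subset of $V_\delta$, definable there from $\epsilon$ and $\beta_0$.

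Fix also a large regular $\Theta$ and a well-order $<$ of $H_\Theta$. A {\df hull} is an elementary substructure of $(H_\Theta,\in,<,\epsilon,\beta_0,\delta,\Omega)$. For a limit ordinal $\beta$, a hull $X$ is {\df generated by $p$ over $V_\beta$} if $\beta\in X$ and $X=\Hull((X\cap V_\beta)\cup\{p\})$. Then there are functions $f_n\in X$ on $V_\beta$, given by the Skolem terms, such that
$$X=\{f_n(x)\mid n<\omega,\ x\in X\cap V_\beta\}.$$
An {\df $X$-generic} filter for a poset $\Q\in X$ is a filter on $X\cap\Q$ meeting every dense set that belongs to $X$. If $R\of X\cap V_{\beta_0}$ and $h$ is $X$-generic for $\HH\res\gamma$, then the {\df trace} of $(X,R,h)$ at a level $\beta\leq\gamma$ in $X$ is the marked set $(X\cap V_\beta,R,h\cap V_\beta)$. The triple {\df realizes} $a\in X\cap\TT$ if its trace at level $\beta_a$ is in $a$. The two usual facts about stationarity hold.
\begin{enumerate}
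 \item[(a)] A set of marked sets of level $\beta$ that belongs to $X$ and contains the trace of $(X,R,h)$ is stationary. Otherwise $X$ would contain a family of functions witnessing nonstationarity, and $X\cap V_\beta$ is closed under these.
 \item[(b)] Given $a\in\TT$ and $p\in H_\Theta$, some triple $(X,R,h)$ realizes $a$, where $X$ is generated by $\langle p,a\rangle$ over $V_{\beta_a}$. To see this, choose a member of $a$ closed under the restrictions of the Skolem terms with this parameter.
\end{enumerate}

\begin{theorem}\label{T.Hull}
Suppose that $X_0$ is a hull generated by $p$ over $V_{\beta_0}$, that $h_0$ is $X_0$-generic for $\HH\res\beta_0$, and that $R\of X_0\cap V_{\beta_0}$. Then there are a hull $X\supseteq X_0$ with $X\cap V_{\beta_0}=X_0\cap V_{\beta_0}$, an $X$-generic filter $h\supseteq h_0$ for $\HH$, and an $X$-generic filter $g$ for $\TT$, with the following property. If $c:X\to\bar X$ is the transitive collapse, then $c[R]$ and $c[h\cap V_\delta]$ belong to $\bar X[c[g]]$.
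\end{theorem}

We need three lemmas. The first extends generic filters upward.

\begin{lemma}\label{L.Extend}
Suppose that $X$ is generated by some parameter over $V_\beta$, where $\beta\leq\delta$, and that $h$ is $X$-generic for $\HH\res\beta$. If $\beta$ is not measurable, or if $X\cap\beta$ has countable cofinality, then $h$ extends to an $X$-generic filter for $\HH$.
\end{lemma}

\begin{proof}
Let $\mu\geq\beta$ be the least coordinate of the remaining factor $\Q$ of $\HH$; if there is none, there is nothing to prove. Then $\HH\res\beta$ is $\mu$-c.c.\ and $\Q$ is $\mu$-strategically closed. By Easton's lemma it suffices to find an $X$-generic filter for $\Q$. Now $X$ is covered by countably many sets $c_n\in X$ of size less than $\mu$. If $\beta<\mu$, these are the ranges of the functions $f_n$. If $\beta=\mu$, they are the sets $f_n[V_\xi]$, for $\xi$ in a countable cofinal subset of $X\cap\beta$. Choose a descending sequence of conditions $q_n\in X\cap\Q$, with $q_n$ in every dense open subset of $\Q$ belonging to $c_n$. This sequence generates the desired filter.
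\end{proof}

Fix $p$ and a measurable $\gamma\in(\epsilon,\delta)$. A {\df $\gamma$-pair} is a pair $(X,h)$, where $X$ is a hull of size less than $\gamma$, generated by $p$ over $V_\gamma$, and $h$ is $X$-generic for $\HH\res\gamma$. Another $\gamma$-pair $(X',h')$ {\df end-extends} it if $X\of X'$, $h\of h'$ and $X'\cap V_\eta=X\cap V_\gamma$, where $\eta=\sup(X\cap\gamma)$. End-extension does not change the traces at levels in $X\cap\gamma$. The union of a chain of end-extensions of length less than $\gamma$ is a $\gamma$-pair end-extending them all.

\begin{lemma}\label{L.End}
Every $\gamma$-pair $(X,h)$ has an end-extension $(X',h')$ such that $X\cap\gamma$ is bounded in $X'\cap\gamma$. Hence it also has one for which $X'\cap\gamma$ has countable cofinality.
\end{lemma}

\begin{proof}
Let $U\in X$ be a normal measure on $\gamma$ concentrating on nonmeasurable cardinals, and pick $\nu\in\bigcap(U\cap X)$. Thus $\nu$ is Mahlo, not measurable, and above $\sup(X\cap\gamma)$. Let $X'=\Hull(X\cup\{\nu\})$, which consists of the values $f(\nu)$ for $f\in X$. By normality, $X'\cap V_\nu=X\cap V_\gamma$. So $X'$ is generated by $\langle p,\nu\rangle$ over $V_\nu$, as well as by $p$ over $V_\gamma$. A maximal antichain of $\HH\res\nu$ lying in $X'$ belongs to $V_\nu$, hence to $X$, and it is maximal in $\HH\res\gamma$. Therefore $h$ is $X'$-generic for $\HH\res\nu$, and Lemma~\ref{L.Extend} extends it to $\HH\res\gamma$. For the second assertion, repeat this $\omega$ times.
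\end{proof}

\begin{lemma}\label{L.Catch}
Suppose that $\beta_0<\gamma<\gamma'<\delta$, and that $e:V_{\gamma+\omega\cdot2}\to V_{\gamma'+\omega\cdot2}$ is elementary, with critical point $\gamma$ and $e(\gamma)=\gamma'$. Suppose that $D\of\TT\cap V_\gamma$ and that $e(D)$ is dense in $\TT\cap V_{\gamma'}$. If $(X,h)$ is a $\gamma$-pair with $D\in X$, and $R\of X\cap V_{\beta_0}$, then $(X,h)$ has an end-extension $(X',h')$ such that $(X',R,h')$ realizes a member of $D\cap X'$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{L.End} we may assume that $X\cap\gamma$ has countable cofinality. By Lemma~\ref{L.Extend} we may then extend $h$ to be $X$-generic for $\HH\res\beta$, where $\beta$ is the level $\gamma+\omega$.

Let $z=(Z,R_z,h_z)$ be any marked set of level $\beta$ with $|Z|<\gamma$. An {\df improvement} of $z$ is a pair $(Z',h')$ such that:
\begin{enumerate}
 \item $Z'\of V_\gamma$ has size less than $\gamma$, and $Z'\cap V_\eta=Z\cap V_\gamma$ for $\eta=\sup(Z\cap\gamma)$;
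 \item $Z'$ is closed under every finitary function on $V_\gamma$ that belongs to $Z$;
 \item $h'\supseteq h_z\cap V_\gamma$ is a filter on $Z'\cap\HH\res\gamma$ meeting every maximal antichain of $\HH\res\gamma$ that belongs to $Z'$;
 \item $(Z'\cap V_{\beta_a},R_z,h'\cap V_{\beta_a})\in a$ for some $a\in D\cap Z'$.
\end{enumerate}
This notion is definable in $V_{\gamma+\omega\cdot2}$ from $\gamma$, $D$, $\epsilon$ and $\beta_0$. If the trace of $(X,R,h)$ at level $\beta$ had an improvement $(Z',h')$, then $X'=\Hull(Z'\cup\{p\})$ would satisfy $X'\cap V_\gamma=Z'$, by (2). Since $\HH\res\gamma$ is $\gamma$-c.c., the pair $(X',h')$ would be an end-extension of the required kind. So the set $a_0$ of those $z$ with $|Z|<\gamma$ that have no improvement contains this trace. As $a_0\in X$, it is stationary by (a).

Choose $a\leq a_0$ in $e(D)$. By (b), there is a triple $(Y,R_1,h_1)$ realizing $a$, where $Y$ is generated over $V_{\beta_a}$ and contains $a$, $e$, $\gamma$ and $\gamma'$. In particular $|Y|<\gamma'$. Use Lemma~\ref{L.Extend} to make $h_1$ be $Y$-generic for $\HH\res\gamma'$. The trace $z=(Z,R_1,h_1\cap V_\beta)$ of this triple at level $\beta$ belongs to $a_0$.

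Since $|Z|<\gamma$ and $e\in Y$, we have $e(Z)=e[Z]\of Y$. Moreover $e(R_1)=R_1$, and the other two coordinates of $e(z)$ meet $V_{\gamma'}$ in $Y\cap V_\gamma$ and $h_1\cap V_\gamma$. It follows that $(Y\cap V_{\gamma'},h_1)$ is an improvement of $e(z)$, in the sense of $\gamma'$ and $e(D)$. Indeed, (1) holds because every element of $Y\cap V_\gamma$ has its rank in $Y\cap\gamma$; (2) holds because $e(Z)\of Y$; (3) holds by the choice of $h_1$; and $a$ witnesses (4). By elementarity $z$ has an improvement, contrary to $z\in a_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Hull}]
Let $f_m\in X_0$, for $m<\omega$, be the functions on $V_\delta$ given by the Skolem terms with parameter $p$. We build increasing sequences $X_n$, $h_n$ and $\gamma_n$, starting with $\gamma_0=\beta_0$. The hull $X_n$ will be generated by $p$ over $V_{\gamma_n}$, and $h_n$ will be $X_n$-generic for $\HH\res\gamma_n$. For $n>0$, the set $X_n\cap\gamma_n$ will have countable cofinality.

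At stage $n$, let $c_n=\{f_m(x)\mid m\leq n,\ x\in V_{\gamma_n}\}$, a set in $X_n$ of size less than $\delta$. Enumerate the dense subsets of $\TT$ that belong to $c_n$ as $\langle D_\iota\mid\iota<\nu\rangle$, and apply suitability to $\{(\iota,a)\mid a\in D_\iota\}$. We obtain $\gamma>\max(\gamma_n,\nu)$ with $c_n\cap V_\delta\of V_\gamma$, such that the hypothesis of Lemma~\ref{L.Catch} holds for each of the sets $D_\iota\cap V_\gamma$. By elementarity there is such a $\gamma$ in $X_n$; call it $\gamma_{n+1}$. Lemma~\ref{L.Extend} extends $h_n$ so as to give a $\gamma_{n+1}$-pair. Apply Lemma~\ref{L.Catch} once for each $D_\iota\in X_n$, taking unions at limits, and finish with Lemma~\ref{L.End}. The result is $(X_{n+1},h_{n+1})$. Nothing has changed in $V_{\gamma_n}$, and $(X_{n+1},R,h_{n+1})$ realizes a member of every $D_\iota\in X_n$.

Let $X=\bigcup_nX_n$ and $h=\bigcup_nh_n$. Every element of $X$ lies in $c_n\cap X_n$ for all large $n$. In particular $X\cap V_\delta\of\bigcup_nV_{\gamma_n}$, and since $\HH\res\delta$ is $\delta$-c.c., the filter $h$ is $X$-generic for it. As $\delta$ is not measurable, Lemma~\ref{L.Extend} extends $h$ to all of $\HH$.

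Let $g$ be the set of $a\in X\cap\TT$ realized by $(X,R,h)$. It meets every dense set in $X$, by construction, and it is upward closed. If $a,a'\in g$ with $\beta_a\leq\beta_{a'}$, then the set of $z\in a'$ that restrict into $a$ is stationary by (a), and it is a common extension in $g$. So $g$ is $X$-generic. Finally, again by (a), an element $x\in X$ belongs to $R$ if and only if there is $a\in g$ such that $x\in R'$ for all $(Z',R',h')\in a$. The same description with $h'$ in place of $R'$ defines $h\cap V_\delta$. Hence the collapses of both sets are in $\bar X[c[g]]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Local}]
The first assertion is Lemma~\ref{L.NoMeas}. A $\Sigma_2$ sentence can be written as $\exists\theta\ V_\theta\models\psi$, and if it is true, then it has a witness $\theta<\kappa$, by supercompactness. Let $q\in\HH_\kappa$ be arbitrary. Choose a measurable $\mu$ and a suitable $\delta$ with $|V_\theta|<\mu<\delta<\kappa$ and $q\in\HH_\mu$. Set $\epsilon=0$, $\beta_0=\mu+\omega$ and $\Omega=\delta$.

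The countable hull generated by $p=\langle q,\mu\rangle$ has a generic filter for $\HH_\mu$ containing $q$, and together these form a $\mu$-pair. Apply Lemma~\ref{L.End} to it $|V_\theta|+\omega$ times, and then apply Lemma~\ref{L.Extend}. We get $X_0$ and $h_0\ni q$ as in Theorem~\ref{T.Hull}, with $|X_0\cap\mu|\geq|V_\theta|$. Choose $R\of X_0\cap\mu$ whose image under the collapse of $X_0$ codes $V_\theta$, and let $X$, $h$ and $g$ be given by that theorem. The model $\bar X[c[g]]$ contains $V_\theta$. Being a transitive set in $V$, it has $V_\theta$ as a rank initial segment.

By the elementarity of $X$, therefore, some condition in $\TT$ forces that there is a $V$-generic filter for $\HH_\delta$ containing $q$, and that $\psi$ holds in some $V_\xi$ with $\xi<\delta$. By the intermediate model theorem, some $q'\leq q$ in $\HH_\delta$ forces that a further poset of size at most $\delta$ makes $\psi$ true in such a $V_\xi$. The remaining factor $\HH_{[\delta,\kappa)}$ is $\delta^+$-strategically closed, so by Easton's lemma it adds no subsets of $\delta$ to that further extension. Thus $q'$ forces in $\HH_\kappa$ that our sentence is forceable. Since $q$ was arbitrary, the sentence is forceable over $V[H]$.
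\end{proof}

\section{A supercompact cardinal over a model without measurable cardinals}\label{S.SC}

We now isolate a general criterion for making a cardinal supercompact. Let $\lambda>\kappa$ be a $\beth$-fixed point. A {\df $\lambda$-witness} for $\kappa$ is a triple $(j,B,g)$ in $V$ such that:
\begin{enumerate}
 \item $j:V_\theta\to M$ is an elementary embedding into a transitive set, for some $\beth$-fixed point $\theta>\lambda$, with critical point $\kappa$ and $j(\kappa)>\lambda$;
 \item $B$ is a complete Boolean algebra in $M$, of rank less than $j(\kappa)$, and $g\of B$ is $M$-generic;
 \item $j\res V_\lambda\in M[g]$.
\end{enumerate}
Since $V_\lambda\of M[g]\of V$, it follows that $V_\lambda^{M[g]}=V_\lambda$. We call $\kappa$ {\df latently supercompact} if it has $\lambda$-witnesses for arbitrarily large $\lambda$. Witnesses with trivial $B$ amount to supercompactness itself.

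\begin{theorem}\label{T.Template}
Every latently supercompact cardinal is supercompact in a set-forcing extension.
\end{theorem}

The forcing selects cardinals $\alpha<\kappa$, and at each of them it forces with a small copy of some $B$. This turns a rank initial segment of the universe into a copy of $V_\lambda$, embedded in $V_\lambda$ by a map sending $\alpha$ to $\kappa$. Below $\alpha$ we force with the copy of the whole forcing found in that segment, so that the embedding will lift.

We define the {\df blocks} at an inaccessible cardinal $\alpha$ by recursion. A block $v$ will be a triple $(\alpha_v,B_v,\Phi_v)$, where $B_v$ is a complete Boolean algebra and $\Phi_v:\A_{\alpha_v}\to B_v$. Here $\A_\alpha$ is the algebra of {\df constraints} on $\alpha$. A constraint is a function $A$ assigning a value $A(v)\in B_v$ to each block $v\in V_\alpha$, and the Boolean operations are taken pointwise. For inaccessible $\alpha'<\alpha$, let $A\res\alpha'$ be the restriction of $A$ to the blocks in $V_{\alpha'}$. Let $1^\beta$ be the constraint with value $1$ when $\alpha_v>\beta$ and value $0$ otherwise, and let
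$$A^\flat(v)=A(v)\wedge\Phi_v(A\res\alpha_v).$$

An {\df entry} is a triple $(v,b,C)$, where $v$ is a block, $C\in\A_{\alpha_v}$ and $0<b\leq\Phi_v(C)$. It {\df obeys} a constraint $A$ if $b\leq A(v)$ and $C\leq A\res\alpha_v$. A {\df stem above $\beta$} is a finite sequence $s=\langle(v_i,b_i,A_i)\mid i<n\rangle$ of entries with $\alpha_{v_i}>\eta_i$ and $A_i\leq1^{\eta_i}$, where $\eta_0=\beta$ and $\eta_{i+1}=\rank(v_i)$. We write $\ttop(s)=\eta_n$.

Let $F$ be a filter on $\A_\alpha$, possibly improper, and let $\beta<\alpha$. The forcing $\P^\beta(F)$ consists of the pairs $(s,A)$, where $s\in V_\alpha$ is a stem above $\beta$, $A\in F$ and $A\leq1^{\ttop(s)}$. With $s$ as above and $A_n=A$, we put $(t,A')\leq(s,A)$ if:
\begin{itemize}
 \item $A'\leq A$;
 \item each $v_i$ occurs in an entry $(v_i,b_i',A_i')$ of $t$ with $b_i'\leq b_i$ and $A_i'\leq A_i$;
 \item every other entry of $t$ obeys $A_i$, where $v_i$ is the first block of $s$ that follows it, and $i=n$ if there is none.
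\end{itemize}
The filter $F$ is {\df good} if:
\begin{enumerate}
 \item[(i)] $1^\beta\in F$ for all $\beta<\alpha$;
 \item[(ii)] $A^\flat\in F$ whenever $A\in F$;
 \item[(iii)] $\P^\beta(F)$ adds no subsets of $\beta$, for all $\beta<\alpha$.
\end{enumerate}
Finally, $v=(\alpha,B,\Phi)$ is a block at $\alpha$ if $B$ is a complete Boolean algebra adding no subsets of $\alpha$, $\Phi:\A_\alpha\to B$, and $B$ forces that
$$\dot F_v=\{A\in\A_\alpha\mid\Phi(A)\in\dot G\}$$
is a good filter. This completes the recursion. Note that $B$ leaves $V_\alpha$ and $\A_\alpha$ unchanged. Note also that $\Phi$ preserves finite meets, that $\Phi(1^\beta)=1$ for $\beta<\alpha$, and that $\Phi(A)\leq\Phi(A^\flat)$.

These forcings factor in the usual way. Let $\Q^\beta_v$ be the set of stems above $\beta$ with last block $v$. By identifying $t\cat(v,b,C)$ with $(b,(t,C))$, we regard it as a dense subset of $B_v*\P^\beta(\dot F_v)$. So it adds no subsets of $\beta$, by the definition of a block. If $s\in\Q^\beta_v$, then
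\begin{equation}\label{E.Factor}
\P^\beta(F)/(s,A)\ \cong\ \bigl(\Q^\beta_v/s\bigr)\times\bigl(\P^{\ttop(s)}(F)/(\emptyset,A)\bigr),
\end{equation}
where $\Q/q$ denotes the part of $\Q$ below $q$.

Now fix a latently supercompact $\kappa$. Say that $U\of\A_\kappa$ {\df fits} a filter $F$ at $\lambda$ if there are a $\lambda$-witness $(j,B,g)$ and a block $u=(\kappa,B,\Phi)$ of $M$ such that
$$F=\{A\mid\Phi(A)\in g\}\qquad\text{and}\qquad U=\{A\mid j(A)(u)\in g\}.$$

\begin{lemma}\label{L.Fit}
If $F$ is a good filter on $\A_\kappa$ and there is a $\lambda$-witness, then some $U$ fits $F$ at $\lambda$. Any such $U$ has the following properties.
\begin{enumerate}
 \item It is a $\kappa$-complete ultrafilter containing every $1^\beta$ for $\beta<\kappa$.
 \item If $A_s\in U$ for all $s\in V_\kappa$, then $U$ contains the diagonal meet $v\mapsto\bigwedge\{A_s(v)\mid s\in V_{\alpha_v}\}$.
 \item The constraint $v\mapsto\Phi_v(A\res\alpha_v)$ is in $U$ if and only if $A\in F$.
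\end{enumerate}
\end{lemma}

\begin{proof}
Let $(j,B,g)$ be a witness. The models $M$, $M[g]$ and $V$ have the same $V_{\kappa+1}$, and hence the same $\A_\kappa$. Since $V_\lambda^{M[g]}=V_\lambda$, the filter $F$ is in $M[g]$ and is good there. Choose a name $\dot F$ for it, and restrict $B$ to a condition in $g$ forcing that no subsets of $\kappa$ are added and that $\dot F$ is good. Letting $\Phi(A)$ be the Boolean value of $\check A\in\dot F$ gives the required block. Statements (1) and (2) hold because $g$ is an $M$-generic ultrafilter and $j$ fixes $V_\kappa$ pointwise. Statement (3) holds because $j(A)\res\kappa=A$.
\end{proof}

\begin{lemma}\label{L.Good}
Given a sequence $\langle U_\xi\mid\xi<\rho\rangle$, let $F_\xi=\bigcap_{\eta<\xi}U_\eta$ for $\xi\leq\rho$, with $F_0=\A_\kappa$. If each $U_\xi$ fits $F_\xi$ at some $\lambda$, then $F_\rho$ is good.
\end{lemma}

\begin{proof}
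By Lemma~\ref{L.Fit}, each $F_\xi$ with $\xi\leq\rho$ is $\kappa$-complete, is closed under diagonal meets, and satisfies (i). It satisfies (ii) as well: if $A\in F_\xi$ and $\eta<\xi$, then $A$ belongs to both $U_\eta$ and $F_\eta$, so $A^\flat\in U_\eta$ by Lemma~\ref{L.Fit}(3). Write $F=F_\rho$.

The main step toward (iii) is the Prikry property for empty stems: for each $\beta<\kappa$, every sentence $\varphi$ of the forcing language of $\P^\beta(F)$ is decided by a condition $(\emptyset,A)$. Call a stem $s$ {\df positive} if some condition $(s,A_s)$ forces $\varphi$. Fix such an $A_s$ for each positive $s$, and let $A^*\in F$ be the diagonal meet of these constraints. For any stem $s$, define a constraint by
$$E_s(v)=\bigvee\{b\mid s\cat(v,b,C)\text{ is a positive stem for some }C\}.$$

\smallskip\noindent{\it Claim. If $E_s\in U_\xi$ for some $\xi<\rho$, then $s$ is positive.}\smallskip

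Let $j$, $g$ and $u=(\kappa,B,\Phi)$ show that $U_\xi$ fits $F_\xi$. By genericity there are $b\in g$ and $C\in\A_\kappa$ such that $s\cat(u,b,C)$ belongs to the image under $j$ of the set of positive stems. Since $b\leq\Phi(C)$, we have $C\in F_\xi$. Define
\begin{align*}
 D(v)&=\bigvee\{b'\mid s\cat(v,b',C\res\alpha_v)\text{ is a positive stem}\},\\
 D^+(v)&=\neg\Phi_v\bigl((\neg D)\res\alpha_v\bigr).
\end{align*}
We have $C^\flat\in U_\eta$ for $\eta<\xi$, by (ii). We have $D\in U_\xi$, since $j(D)(u)\geq b$. For $\xi<\eta<\rho$ we have $\neg D\notin F_\eta$, and so $D^+\in U_\eta$ by Lemma~\ref{L.Fit}(3). Hence
$$A=(C^\flat\vee D\vee D^+)\wedge A^*\wedge1^{\ttop(s)}$$
belongs to $F$. We show that every $r\leq(s,A)$ has an extension forcing $\varphi$.

The entries of $r$ that come after the blocks of $s$, which we call new, all obey $A$. By strengthening $r$, we may assume that in each new entry $(v,b',C')$ the value $b'$ lies below one of $C^\flat(v)$, $D(v)$ and $D^+(v)$. When $b'\leq C^\flat(v)$, we may replace $C'$ by $C'\wedge C\res\alpha_v$, and then the entry obeys $C$. Consider the first new entry $(v,b',C')$ for which $b'\not\leq C^\flat(v)$. There are three cases.

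Suppose first that $b'\leq D(v)$. Strengthen $b'$ to lie below some $b''$ for which $t=s\cat(v,b'',C\res\alpha_v)$ is positive, and replace $C'$ by $C'\wedge C\res\alpha_v$. The earlier new entries obey $C$. Since $t\in V_{\alpha_w}$ whenever $\alpha_w>\rank(v)$, we have $A^*\wedge1^{\rank(v)}\leq A_t$. So the later entries obey $A_t$, and the final constraint of $r$ is below $A_t$. The resulting condition therefore extends $(t,A_t)$ and forces $\varphi$.

Suppose next that $b'\leq D^+(v)$. Since $b'\leq\Phi_v(C')\leq\Phi_v(C'^\flat)$, we cannot have $C'^\flat\leq(\neg D)\res\alpha_v$. So there is a block $w\in V_{\alpha_v}$ with $d=D(w)\wedge C'^\flat(w)\neq0$. Insert the entry $(w,d,C'\res\alpha_w)$ immediately before $v$, and replace $C'$ by $C'\wedge1^{\rank(w)}$. This gives an extension of $r$ in which all new entries before $w$ obey $C$ and $d\leq D(w)$, so the argument of the first case applies.

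Suppose finally that there is no such entry, and let $A'$ be the final constraint of $r$. Both $A'^\flat$ and $D$ are in $U_\xi$, so there is $w$ with $d=D(w)\wedge A'^\flat(w)\neq0$. Append $(w,d,A'\res\alpha_w)$ to the stem, and replace $A'$ by $A'\wedge1^{\rank(w)}$. The argument of the first case applies again. This proves the claim.

Let $A_\varphi\in F$ be the diagonal meet of those constraints $\neg E_s$ that belong to $F$. Suppose that $s\cat(v,b,C)$ is positive and that its last entry obeys $A_\varphi$. Then $0<b\leq E_s(v)\wedge A_\varphi(v)$ and $s\in V_{\alpha_v}$, so $\neg E_s\notin F$. By the claim, $s$ is positive. Define $A_{\neg\varphi}$ in the same way for $\neg\varphi$. Some extension $(t,A')$ of $(\emptyset,A_\varphi\wedge A_{\neg\varphi}\wedge1^\beta)$ decides $\varphi$; by symmetry, say that it forces $\varphi$. Removing the entries of $t$ one at a time from the end, we see that the empty stem is positive. This proves the Prikry property.

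To prove (iii), let $\tau$ be a $\P^\beta(F)$-name for a subset of $\beta$, and let $(s,A)$ be a condition. If $s$ is empty, then by the Prikry property and $\kappa$-completeness we can shrink $A$ so as to decide $\tau$. Otherwise let $v$ be the last block of $s$, and use the factorization \eqref{E.Factor}. For $q\in\Q^\beta_v/s$ and $\zeta<\beta$, the assertion that $q$ forces $\zeta\in\tau$ over the extension by the second factor is a sentence for that factor. There are fewer than $\kappa$ such sentences, so we can shrink $A$ to decide them all. Then $\tau$ is forced to lie in the extension by $\Q^\beta_v$, which adds no subsets of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Template}]
Define $U_\xi$ by recursion on all ordinals $\xi$. The filter $F_\xi=\bigcap_{\eta<\xi}U_\eta$ is good by Lemma~\ref{L.Good}. There is only a set of ultrafilters on $\A_\kappa$, so by Lemma~\ref{L.Fit} one of them fits $F_\xi$ at arbitrarily large $\lambda$. Let $U_\xi$ be the first such in a fixed well-order. The filters $F_\xi$ decrease, so $F_{\rho+1}=F_\rho$ for some $\rho$. Put $F=F_\rho$ and $U=U_\rho$, so that $F\of U$. This is the analogue of a repeat point in Radin forcing. We force with $\P=\P^0(F)$.

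Fix any $\lambda$ at which $U$ fits $F$, by means of $j$, $g$ and $u$. We shall show that densely many conditions force $\kappa$ to be supercompact in the $V_\lambda$ of the extension. Since $\lambda$ may be arbitrarily large, this suffices.

For a block $v\in V_\kappa$, let $S(v)\in B_v$ be the Boolean value of the following assertion.
\begin{quote}
There are $\bar\lambda<\kappa$ and an elementary embedding $\pi$, from the $V_{\bar\lambda}$ of the extension to the $V_\lambda$ of the ground model, with critical point $\alpha_v$, such that $\pi(\alpha_v)=\kappa$, $\pi(\dot F_v)=F$, and $\pi(A)(v)\in\dot G$ for every $A\in\dot F_v$.
\end{quote}
The corresponding assertion about $u$, $j(\kappa)$, $j(V_\lambda)$ and $j(F)$ is true in $M[g]$. It is witnessed by $\bar\lambda=\lambda$ and $\pi=j\res V_\lambda$, and its last clause says exactly that $F\of U$. Hence $j(S)(u)\in g$, that is, $S\in U$.

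Let $(s,A)\in\P$. As $S\wedge A^\flat\in U$, there are a block $v$ and a nonzero $b\leq S(v)\wedge A^\flat(v)$. We may assume that $b$ forces the assertion above for a particular $\bar\lambda$ and a particular name $\dot\pi$. Write $\alpha=\alpha_v$. Since $B_v$ and $\bar\lambda$ are in $V_\kappa$, there is a set $Z$ of size less than $\kappa$ such that $b$ forces the range of $\dot\pi$ to be contained in $Z$. Choose an inaccessible $\beta<\kappa$ above $\rank(v)$ and $\bar\lambda$, and let
$$A'=A\wedge1^\beta\wedge\bigwedge(Z\cap F)\in F.$$
Then $(s\cat(v,b,A\res\alpha),A')$ is a condition extending $(s,A)$. Let $G$ be a generic filter containing it.

By \eqref{E.Factor}, the filter $G$ factors as $(g_v*\bar G)\times G^+$. Here $g_v\of B_v$ is generic, $\bar G$ is $V[g_v]$-generic for $\P^0(\bar F)$, where $\bar F$ is the value of $\dot F_v$, and $G^+$ is generic for $\P^\beta(F)$. The last forcing adds no subsets of $\beta$, and $\Q^0_v\in V_\beta$. Consequently
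$$V_{\bar\lambda}^{V[G]}=V_{\bar\lambda}^{V[g_v][\bar G]}=V_{\bar\lambda}^{V[g_v]}[\bar G].$$

Let $\pi$ be the value of $\dot\pi$, so that $\pi(\P^0(\bar F))=\P$. We check that $\pi[\bar G]\of G$. Let $(t,\bar A)\in\bar G$, where we may assume that $(t,\bar A)\leq(s,A\res\alpha)$. Its image is $(t,\pi(\bar A))$. The value
$$b'=b\wedge\Phi_v(\bar A)\wedge\pi(\bar A)(v)$$
belongs to $g_v$, and therefore $(t\cat(v,b',\bar A),A')\in G$. The last entry of this condition obeys $\pi(\bar A)$, since $\pi(\bar A)\res\alpha=\bar A$. Also $A'\leq\pi(\bar A)$, since $\pi(\bar A)\in Z\cap F$. So this condition extends $(t,\pi(\bar A))$, as required.

Thus $\pi$ lifts in $V[G]$ to an elementary embedding
$$\pi:V_{\bar\lambda}^{V[G]}\to V_\lambda^{V[G]},$$
with critical point $\alpha$ and $\pi(\alpha)=\kappa>\bar\lambda$. We conclude as in Magidor's characterization of supercompactness \cite{Mag}. For each $\zeta\in[\alpha,\bar\lambda)$, the set $\{Y\of P_\alpha(\zeta)\mid\pi[\zeta]\in\pi(Y)\}$ is a normal fine measure in $V[G]$, and so it belongs to $V_{\bar\lambda}^{V[G]}$. Hence $\alpha$ is supercompact in that structure. By elementarity, $\kappa$ is supercompact in $V_\lambda^{V[G]}$.
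\end{proof}

It remains to see that killing the measurable cardinals below $\kappa$ leaves $\kappa$ latently supercompact.

\begin{theorem}\label{T.Latent}
Suppose that $\kappa$ is supercompact, $2^\kappa=\kappa^+$, and there are no measurable cardinals above $\kappa$. If $H\of\HH_\kappa$ is $V$-generic, then $\kappa$ is latently supercompact in $V[H]$.
\end{theorem}

\begin{proof}
Fix $\beth$-fixed points $\lambda<\theta$ above $\kappa$, with $\theta$ of cofinality greater than $\kappa$. Until the last paragraph we work in $V$. Let $k:V\to M'$ be a $\theta$-supercompactness embedding. Let $i:M'\to M_0$ be the ultrapower by a normal measure on $\kappa$ concentrating on nonmeasurable cardinals, and let $j_0=i\circ k$. Then $M_0$ is closed under $\kappa$-sequences in $V$, and $i(\theta)=\theta$. In $M_0$, the cardinal $\kappa$ is not measurable, and there are no measurable cardinals in $(i(\kappa),\theta]$. The map $\varpi=i(k\res V_\theta)$ belongs to $M_0$, and
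$$\varpi(i(x))=j_0(x)\qquad\text{for all }x\in V_\theta.$$

The forcing $\HH_{(\kappa,\theta)}$ of $M_0$ has size $i(\kappa)$ there. Its dense sets in $M_0$ number at most $|i(\kappa^+)|=\kappa^+$ in $V$. It is $\kappa^+$-strategically closed in $M_0$, and hence in $V$. So we can build in $V$ an $M_0$-generic filter $h_*$ for it.

In $M_0$, choose a suitable $\delta$ between $\theta$ and $j_0(\kappa)$. Consider the setting of Theorem~\ref{T.Hull} there, with $\epsilon=\kappa$, $\beta_0=\theta$ and $\Omega=j_0(\kappa)$. Let $Y$ be the Skolem hull of $V_\theta^{M_0}\cup\{p\}$, where $p=\langle\varpi,j_0(V_\theta)\rangle$. It has size $\theta$ and contains $j_0[V_\theta]$. We should like to apply Theorem~\ref{T.Hull} to $Y$, $h_*$ and $i[V_\theta]$, but the last two sets need not lie in $M_0$. We therefore move all three by $k$.

The model $k(M_0)$ is closed under $k(\kappa)$-sequences in $M'$, and hence under $\theta$-sequences in $V$. So it contains
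$$X_0=k[Y],\qquad h_0=k[h_*],\qquad R=k[i[V_\theta]].$$
In $k(M_0)$, the hull $X_0$ is generated by $k(p)$ over $V_{k(\theta)}$, and its intersection with $V_{k(\theta)}$ is $k[V_\theta^{M_0}]$. The filter $h_0$ is $X_0$-generic for the product over $(k(\kappa),k(\theta))$. Apply Theorem~\ref{T.Hull} in $k(M_0)$, with parameters $k(\kappa)$, $k(\theta)$, $k(\delta)$ and $k(j_0(\kappa))$. We obtain $X$, $h$, $g$ and the collapse $c:X\to\bar X$, all of which lie in $V$. Write $\bar g=c[g]$.

The map $\sigma=c\circ k$ embeds $Y$ elementarily into $\bar X$. It is the identity on $V_\theta^{M_0}$, because $X$ and $X_0$ agree below $k(\theta)$. Let $M=\sigma(j_0(V_\theta))$, a rank initial segment of $\bar X$, and let
$$j=\sigma\circ j_0\res V_\theta:V_\theta\to M.$$
This embedding is elementary, with critical point $\kappa$ and $j(\kappa)>\sigma(\delta)>\theta$. Moreover $j(x)=\sigma(\varpi)(i(x))$. The model $\bar X[\bar g]$ contains $c[R]=i[V_\theta]$, and $i\res V_\theta$ is the inverse of the transitive collapse of this set. Therefore $j\in\bar X[\bar g]$.

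Since $\kappa$ is not measurable in $\bar X$, the forcing $j(\HH_\kappa)$ factors there as $\HH_\kappa\times\HH_{\rm mid}\times\HH_{\rm tail}$, where the last two factors act on $(\kappa,\sigma(\delta))$ and $(\sigma(\delta),j(\kappa))$. Correspondingly, $c[h]=h_{\rm mid}\times h_{\rm tail}$, with $h_{\rm mid}\in\bar X[\bar g]$. The tower of $\bar X$ has size $\sigma(\delta)$, so by Easton's lemma $h_{\rm tail}$ is generic over $\bar X[\bar g]$. By the intermediate model theorem, $\bar X[\bar g]=\bar X[h_{\rm mid}][g']$, where $g'$ is generic for a poset of size at most $\sigma(\delta)$.

Now $H$ is $V$-generic, and so it is generic over $\bar X[\bar g][h_{\rm tail}]$. Hence $H^*=H\times h_{\rm mid}\times h_{\rm tail}$ is $\bar X$-generic for $j(\HH_\kappa)$, and $g'$ is generic over $\bar X[H^*]$. As $j[H]=H\of H^*$, the embedding lifts in $V[H]$ to
$$j:V_\theta^{V[H]}=V_\theta[H]\to M[H^*].$$
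Its restriction to $V_\lambda[H]$ is computable from the original $j\res V_\lambda$ and $H^*$, so it belongs to $\bar X[H^*][g']$. Considering its rank, it belongs to $M[H^*][g']$. After passing to the Boolean completion of the forcing for $g'$, we have a $\lambda$-witness in $V[H]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}]
Choose $\eta<\kappa$ above witnesses for all the true $\Sigma_2$ sentences. Perform the Laver preparation \cite{Lav} above $\eta$, leaving $V_\eta$ unchanged, and then force $2^\kappa=\kappa^+$ with $\Add(\kappa^+,1)$. Next add a Cohen subset to $\kappa$. Following Kunen, as in \cite{CFH}, we view this last step as adding a $\kappa$-Suslin tree $T$ and then a branch $b$ through it (Lemma~\ref{L.Kunen}). Let $W^-$ be the model just before $b$ is added, and let $W=W^-[b]$. Then $W$ satisfies the hypotheses of Theorem~\ref{T.Latent}, together with all the $\Sigma_2$ sentences true in $V$.

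The models $W^-$ and $W$ have the same $V_\kappa$, and hence the same $\HH_\kappa$. Let $H\of\HH_\kappa$ be $W$-generic, and set
$$N=W^-[H].$$
Then $W[H]=N[b]$ is a set-forcing extension of $N$. Theorem~\ref{T.Local} now gives statement (3), and Theorems~\ref{T.Latent} and~\ref{T.Template} give statement (2).

For statement (1), note that $N$ and $W[H]$ have the same $V_\kappa$, since $\HH_\kappa$ is $\kappa$-c.c. So $N$ has no measurable cardinals below $\kappa$. It has none above $\kappa$, by the L\'evy--Solovay theorem. Finally, $\kappa$ is Mahlo in $W^-$, so $\HH_\kappa$ is $\kappa$-Knaster there and adds no cofinal branch to $T$. Thus $\kappa$ is not even weakly compact in $N$.
\end{proof}

\begin{corollary}\label{C.List}
The existence of a supercompact cardinal is equiconsistent with the theory asserting that there are no measurable cardinals, but some set-forcing extension has a supercompact cardinal. Furthermore, let $\varphi$ assert the existence of a cardinal of any one of these kinds:
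\begin{quote}
Woodin, superstrong, almost huge, huge, $n$-huge, or rank-into-rank ($I_3$, $I_2$, $I_1$ or $I_0$).
\end{quote}
If $\varphi$ is consistent with a supercompact cardinal, then it is consistent that there are no measurable cardinals, but $\varphi$ holds in a set-forcing extension.
\end{corollary}

\begin{proof}
Each such $\varphi$ is $\Sigma_2$, and so it has a witness below any supercompact $\kappa$. Cut the universe off at the least inaccessible cardinal above $\kappa$, if there is one, and apply Theorem~\ref{T.Main}. The other direction of the equiconsistency is immediate.
\end{proof}

\section{Questions and Limitations}\label{S.Limits}

Theorem~\ref{T.Main} has limits on both sides. An extendible cardinal yields a proper class of measurable cardinals, and by the L\'evy--Solovay theorem those above the size of the forcing are measurable in the ground model. So no set forcing over $N$ creates an extendible cardinal. On the other side, a measurable cardinal implies that every inner model has weakly compact cardinals, as observed in \cite[\S4]{CFH}. So we cannot remove the weakly compact cardinals from $N$. A gap remains between these and the measurable cardinals.

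\begin{question}
Can a model with no Ramsey cardinals, or with no $\omega_1$-Erd\H os cardinals, have a set-forcing extension with a supercompact cardinal?
\end{question}

By Woodin's theorem, the ground model $N$ is not the \HOD\ of the supercompact extension. The mantle and the generic \HOD\ of \cite{FHR} lie closer to our setting. Usuba \cite{Usu} showed that the mantle is a ground if there is an extendible cardinal, in which case it has many measurable cardinals. Our argument does not settle the supercompact case, since $N$ itself has grounds with measurable cardinals.

\begin{question}
If there is a supercompact cardinal, must the mantle have a measurable cardinal? Must the generic \HOD?
\end{question}

Lastly, a latently supercompact cardinal is strongly compact. Given a $\lambda$-witness, the set $j[\lambda]\in M[g]$ is covered by a set in $M$ of size less than $j(\kappa)$, and from such a cover one derives a fine measure on $P_\kappa(\lambda)$. In the model of Theorem~\ref{T.Latent}, therefore, the least measurable cardinal is strongly compact, and Theorem~\ref{T.Template} shows that forcing can undo this identity crisis.

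\begin{question}
Is every strongly compact cardinal latently supercompact?
\end{question}

By Theorem~\ref{T.Template}, a positive answer would show that strongly compact and supercompact cardinals are equiconsistent.

\section{Appendix: background material}

We record here the standard facts used above. A poset is $\mu$-strategically closed if the player moving at even and limit stages has a strategy to keep a descending sequence going for $\mu$ steps. For the following facts, see \cite{Cum}.

\begin{lemma}\label{L.Basic}\
\begin{enumerate}
 \item If $\mu$ is the least measurable cardinal in $I$, then $\HH_I$ is $\mu$-strategically closed. In particular, any fewer than $\mu$ dense open sets have dense intersection.
 \item If $\gamma$ is Mahlo, then $\HH_{I\cap\gamma}=\HH_I\cap V_\gamma$, and this poset is $\gamma$-Knaster. A $\gamma$-Knaster poset adds no new cofinal branches to a $\gamma$-tree.
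 \item (Easton's lemma) Suppose that $\mu$ is regular, $\P$ is $\mu$-c.c.\ and $\Q$ is $\mu$-strategically closed. Then $\P$ remains $\mu$-c.c.\ after forcing with $\Q$, and $\Q$ adds no sequences of ordinals of length less than $\mu$ to $V^\P$. If $D\of\P\times\Q$ is dense open, then for densely many $q$ the set $\{p\mid(p,q)\in D\}$ is predense in $\P$.
\end{enumerate}
\end{lemma}

The last clause shows that filters for $\P$ and $\Q$ that are separately generic, over a hull or a transitive model, are mutually generic.

We also used the intermediate model theorem \cite[Lemma 15.43]{Jech}: if $g\of\P$ is generic and $h\in V[g]$ is a subset of $V$, then $V[g]$ is a generic extension of $V[h]$, by a quotient of $\P$. Further, if $\lambda$ is a $\beth$-fixed point and $\P\in V_\lambda$, then the forcing theorem for $\P$ holds over $V_\lambda$, and $V_\lambda[G]=V_\lambda^{V[G]}$. An elementary embedding between structures of this kind therefore lifts whenever it carries one generic filter into the other.

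\begin{lemma}[Kunen \cite{Kun}]\label{L.Kunen}
For inaccessible $\kappa$, the forcing $\Add(\kappa,1)$ is equivalent to a two-step iteration that first adds a $\kappa$-Suslin tree and then forces with that tree.
\end{lemma}

\begin{lemma}\label{L.NoMeas}
If $H\of\HH_\kappa$ is $V$-generic, then no $\mu<\kappa$ is measurable in $V[H]$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is Mahlo in $V$. By Easton's lemma, the coordinates above $\mu$ add no subsets of $2^\mu$ to the extension by the other coordinates, so we can ignore them. If $\mu$ is measurable in $V$, then $\NR(\mu)$ adds a nonreflecting stationary set. This set stays stationary after the $\mu$-c.c.\ forcing $\HH_\mu$, and so $\mu$ is not weakly compact in $V[H]$.

Suppose instead that $\mu$ is not measurable in $V$, but becomes measurable after forcing with $\HH_\mu$. Since this forcing is $\mu$-c.c., there is in $V$ a nontrivial $\mu$-complete $\mu$-saturated ideal on $\mu$. Since it adds no new cofinal branches to $\mu$-trees, $\mu$ is weakly compact in $V$. But a weakly compact cardinal carrying such an ideal is measurable, by a theorem of L\'evy and Silver \cite[\S16]{Kan}. This is a contradiction.
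\end{proof}

\begin{lemma}\label{L.Suitable}
Every supercompact cardinal $\kappa$ is a limit of suitable cardinals.
\end{lemma}

\begin{proof}
Let $A\of V_\kappa$ and $\eta<\kappa$, and let $k:V\to M$ be a $|V_{\kappa+\omega\cdot2}|$-supercompactness embedding. Since $k\res V_{\kappa+\omega\cdot2}\in M$, elementarity gives $\gamma\in(\eta,\kappa)$ and an elementary $e:V_{\gamma+\omega\cdot2}\to V_{\kappa+\omega\cdot2}$ with critical point $\gamma$, such that $e(\gamma)=\kappa$ and $e(A\cap V_\gamma)=A$. This $e$ belongs to $M$. There it verifies the embedding clause in the definition of suitability for $k(\kappa)$ and $k(A)$, with $\gamma'=\kappa$. By elementarity again, that clause holds for $\kappa$ and $A$, with a critical point above $\eta$.

So $\kappa$ meets every requirement for suitability except for being nonmeasurable. These requirements depend only on $V_{\kappa+1}$. Hence $\kappa$ is suitable in the ultrapower by a normal measure concentrating on nonmeasurable cardinals, and the suitable cardinals are unbounded in $\kappa$.
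\end{proof}

\end{document}
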